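# The classification of flows up to dihomotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all flows up to dihomotopy in the sense of Gaucher. The complete invariant consists of one space together with the links of the states whose branching or merging space is not contractible. It detects dihomotopy equivalences, and all its values occur. For the finer relation generated by order-reflecting subdivisions, every finite loop-free flow has a unique minimal model: the full subflow on those same states. Finally, we disprove Gaucher's conjecture that flows up to dihomotopy form the homotopy category of a cofibration category.

## 1. Introduction

### The problem

A *flow* $X$ is a small semicategory enriched in spaces. It has a set of states, spaces $X(x,y)$ of execution paths, and an associative composition, which we write in diagrammatic order. A *weak equivalence* is a map that is bijective on states and is a weak homotopy equivalence on each path space. A poset is a flow with one path from $x$ to $y$ when $x<y$.

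Let $T$ be the class of injective monotone maps between finite bounded posets (bottom $\ne$ top) that preserve bottom and top. Choose a cofibrant replacement of each such map. A *$T$-cell complex* is a transfinite composite of pushouts of these replacements.

Let $W$ be the smallest class of maps that satisfies two-out-of-three and contains the weak equivalences and the retracts of $T$-cell complexes. Two flows are *dihomotopy equivalent* if they are joined by a zigzag in $W$ [3, 4, 7]. The order-reflecting maps form a subclass $T_{\rm or}\subset T$. It defines in the same way a class $W_{\rm or}$ and a relation that we call *strong dihomotopy equivalence*.

Dihomotopy formalizes refinement of observation in concurrent systems. The basic problem is to determine which flows it identifies.

### Previous results

The best previous results are due to Gaucher.

* Dihomotopy preserves branching homology, merging homology and the underlying homotopy type [4, 5].
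* Retracts of $T_{\rm or}$-cell complexes preserve the path spaces between the original states [8].
* Globular subdivisions are dihomotopy equivalences [7].
* A dihomotopy equivalence between cofibrant *homotopy continuous* flows is invertible up to dihomotopy [3].
* No model structure on flows has the dihomotopy equivalences as its weak equivalences [2].

None of these gives a complete invariant. The introduction of [7] says of the localization: "Not much more is known about this categorical localization. However, it is conjecturally the homotopy category of a cofibration category".

### The invariants

Write $X_+$ for $X$ with identities adjoined. Suppose first that $X$ has discrete path spaces. Let $\mathcal N$ be the category whose objects are the paths of $X$, a morphism $\gamma\to\gamma'$ being a pair $(\alpha,\beta)$ of morphisms of $X_+$ with $\gamma'=\alpha\gamma\beta$. Each state $x$ gives two subcategories:

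* $\mathcal B^-_x$ consists of the paths starting at $x$ and the morphisms $(1,\beta)$;
* $\mathcal B^+_x$ consists of the paths ending at $x$ and the morphisms $(\alpha,1)$.

For a general flow, apply these constructions in each degree of the singular complex, take nerves, and realize. This gives CW complexes $NX$, $B^-_xX$ and $B^+_xX$. The last two are Gaucher's homotopy branching and merging spaces (see §3). The cospans $\gamma\to\gamma\delta\leftarrow\delta$ define a map from the join,
$$\lambda_x: B^+_xX * B^-_xX\longrightarrow NX .$$

Call $x$ *regular* if $B^+_xX$ and $B^-_xX$ are both contractible, and *essential* otherwise. The *core* of $X$ is the full subflow on the essential states.

A *link diagram* is a CW complex $N$ with a set-indexed family of CW complexes $B^\pm_x$ and maps $\lambda_x:B^+_x*B^-_x\to N$. It is *reduced* if no index has both $B^\pm_x$ contractible. An *equivalence* of link diagrams consists of a bijection of index sets and homotopy equivalences $\theta:N\to N'$ and $\theta^\pm_x:B^\pm_x\to B'^\pm_x$ such that $\theta\lambda_x\simeq\lambda'_x(\theta^+_x*\theta^-_x)$.

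Let $L(X)$ be the reduced link diagram formed by $NX$ and the essential states of $X$.

### New results

**Theorem A.**

1. *For a map $f:X\to Y$ of arbitrary flows, the following are equivalent:*
   * *(i) $f\in W$;*
   * *(ii) $f$ is invertible in $\mathsf{Flow}[W^{-1}]$;*
   * *(iii) $f$ restricts to a bijection between the essential states, and induces homotopy equivalences on $N$ and on $B^\pm_x$ for every essential $x$.*
2. *The assignment $X\mapsto L(X)$ is a bijection from dihomotopy types of flows to equivalence classes of reduced link diagrams.*

So dihomotopy retains the direction of time only locally, at the essential states. For example, take the poset with relations $0<a<1$, $0<b<1$, $i<a$ and $b<t$. Attaching the $T$-cell $\{0<a,b<1\}\to\{0<a<b<1\}$ makes the final state $t$ reachable from the initial state $i$. By [8] this cannot happen for $T_{\rm or}$, which makes strong dihomotopy the relevant relation for causality.

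A flow is *finite* if it is built from finitely many states by attaching finitely many globular cells. Its *cell graph* has one edge $x\to y$ for each cell attached from $x$ to $y$. Call a flow *anchored* if it is weakly equivalent to a finite flow in which every directed cycle of the cell graph contains an essential state. All finite loop-free flows and all finite posets are anchored.

**Theorem B.** *If $X$ is anchored, then $\operatorname{core}X\to X$ belongs to $W_{\rm or}$. For anchored $X$ and $Y$:*

1. *a map $X\to Y$ is in $W_{\rm or}$ if and only if it restricts to a weak equivalence of cores;*
2. *$X$ and $Y$ are strongly dihomotopy equivalent if and only if their cores are weakly equivalent.*

This is a converse to the invariance theorems of [4] and [8]. Some hypothesis is needed, since the directed circle has empty core. We do not classify non-anchored flows up to strong dihomotopy.

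**Theorem C.** *Let $V\subset W$ be any class containing $\{0<1\}\to\{0<m<1\}$, for example $W$ or $W_{\rm or}$. Then $\mathsf{Flow}[V^{-1}]$ does not have weak pushouts. Hence it is not equivalent to the homotopy category of any cofibration category, model category or finitely cocomplete $\infty$-category.*

**Related ideas.** Deleting elements with a contractible link is a standard technique for posets [12]. Links are used to control directed path spaces in [13], and small full subcategories of the fundamental category are studied in [14]. The one-state extensions of §5 are a non-unital form of bigluing [15]. Lemma 5.3 is a homotopical analogue of Paré's work on simply connected limits [16].

## 2. Conventions and quoted results

Spaces are $\Delta$-generated, as in [8]. "Equivalence" and "contractible" for spaces are meant in the weak sense. The ordinal sum of posets is written $\star$.

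**(F1) Model structures.** Flows form a left proper model category in which every object is fibrant [1, 6]. Simplicial flows form a Quillen equivalent model category [2, §6]. Realization and the singular functor preserve and reflect weak equivalences. So simplicial flows are also left proper, and we pass freely between the two settings.

A simplicial flow is *cellular* if it is built from a set of states by attaching cells $\operatorname{Glob}(\partial\Delta^n)\to\operatorname{Glob}(\Delta^n)$. Equivalently, it is free on a graph in each degree, and degeneracies take generators to generators.

**(F2) The chain replacement** [8, Lemma 3.2 and Proposition 3.3]. For a poset $P$, let $\operatorname{Ch}(P)(x,y)$ be the nerve of the poset of strict chains from $x$ to $y$. This is a cellular flow. Its generators are the simplices $\gamma_0\subseteq\dots\subseteq\gamma_n$ with $\gamma_0=\{x,y\}$. The map $\operatorname{Ch}(P)\to P$ is a weak equivalence. An injective monotone map induces an inclusion of cell complexes.

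**(F3) Towers.** The singular complexes of the path spaces commute with transfinite composites of cofibrations of flows [6, §2 and Theorem 5.5], [8, Proposition 8.2].

**(F4) Path spaces.** A retract of a $T_{\rm or}$-cell complex $f:X\to Y$ induces equivalences $X(x,y)\to Y(fx,fy)$ [8, Corollary 8.5].

**(F5) Descent** [9, Theorem 6.1.3.9]. Homotopy colimits of spaces commute with homotopy base change. If all naturality squares of a map of diagrams $M\to M'$ are homotopy cartesian, then $M(c)$ is the homotopy pullback of $M'(c)\to\operatorname{hocolim}M'\leftarrow\operatorname{hocolim}M$ for each $c$.

Call a map *$T$-elementary* if it is weakly equivalent, as an arrow, to a homotopy pushout of a map in $T$. By left properness, these are exactly the maps weakly equivalent to the attachment of one $T$-cell. They lie in $W$. Likewise, $T_{\rm or}$-elementary maps lie in $W_{\rm or}$.

A *presheaf* or *copresheaf* on a simplicial flow $X$ means a simplicial one on $X_+$. We use the projective model structures. We write $h_x=X_+(-,x)$ and $h^x=X_+(x,-)$ for the representables, $G\otimes_XF$ for the coend, and $\phi_!$ for left Kan extension along a map of flows $\phi$. Tensoring with a cofibrant object preserves weak equivalences.

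The nerves in §1 are bar constructions, so
$$B^-_xX=\operatorname*{hocolim}_yX(x,y),\qquad B^+_yX=\operatorname*{hocolim}_xX(x,y),\qquad NX=\operatorname*{hocolim}_xB^-_xX. \tag{1}$$
These constructions preserve weak equivalences and filtered colimits of simplicial flows.

## 3. Invariance

Call $f:X\to Y$ *tame* if the following hold:

* $f$ is injective on states;
* $f$ induces equivalences on $N$ and on $B^\pm_x$ for every state $x$ of $X$;
* every state outside the image of $f$ is regular.

The part of the next proposition concerning $B^\pm$ is essentially in [4].

**Proposition 3.1.** *Retracts of $T$-cell complexes are tame.*

*Proof.* Tame maps are closed under composition and retracts. By (F3), tame cofibrations are closed under transfinite composition. So it suffices to treat
$$X\to Y=X\amalg_{\operatorname{Ch}P}\operatorname{Ch}Q,$$
with $X$ cellular and $P\to Q$ in $T$. In each degree, the maps $\operatorname{Ch}P\to\operatorname{Ch}Q$ and $X\to Y$ adjoin the same states and the same free generators.

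*Branching spaces.* In a free discrete flow, each component of $\mathcal B^-_x$ has an initial object, which is a generator with source $x$. Hence, for cellular $Z$, the space $B^-_xZ$ is equivalent to
$$\mathbb P^-_xZ=\Big(\coprod_yZ(x,y)\Big)\Big/(\gamma\sim\gamma\delta).$$
This is Gaucher's branching space. Its simplices correspond to the generators with source $x$. So $\coprod_x\mathbb P^-_x$ takes our square to a pushout along a monomorphism.

For a bounded poset, $B^-_pP=|P_{>p}|$ is empty if $p$ is the top and contractible otherwise. Therefore $B^-$ is unchanged at the old states and contractible at the new ones. The case of $B^+$ is dual.

*The space $N$.* For a discrete flow, let $\mathcal J_x$ be the following category. Its objects are the pairs $(\gamma,\delta)$ of morphisms of $X_+$, composable at $x$ and not both identities. Its morphisms are the pairs $(\alpha,\beta):(\gamma,\delta)\to(\alpha\gamma,\delta\beta)$.

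Its nerve is the union of the two parts $\gamma\ne1$ and $\delta\ne1$. These are equivalent to $B^+_x$ and $B^-_x$, and they intersect in $B^+_x\times B^-_x$. So the resulting space $J_x$ is equivalent to $B^+_x*B^-_x$. Put $J=\coprod_xJ_x$. Composition gives a map $J\to N$.

Let $Z$ be free on a graph. Each word $w$ determines a linear graph, whose vertices are the factorizations $w=\gamma\delta$ in $Z_+$ and whose edges are the occurrences of letters in $w$. This graph is contractible and is functorial in $w\in\mathcal N$. The vertex functor has category of elements $\coprod_x\mathcal J_x$. The edge functor is the coproduct of the representables $\mathcal N(e,-)$ over the generators $e$. Taking homotopy colimits over $\mathcal N$, we find that $NZ$ is obtained from $JZ$, up to equivalence, by attaching one segment for each generator $e$, from $(1,e)$ to $(e,1)$.

For a flow $Z$ over $Y$, let $N_YZ$ be the double mapping cylinder of $JY\leftarrow JZ\to NZ$. For cellular $Z$, in each degree, $N_YZ$ is equivalent to $JY$ with one segment attached for each generator of $Z$. The maps $\operatorname{Ch}P\to\operatorname{Ch}Q$ and $X\to Y$ therefore attach the same segments. Consequently
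$$NY\simeq N_YY\simeq N_YX\amalg^h_{N_Y\operatorname{Ch}P}N_Y\operatorname{Ch}Q .$$
This holds in each degree, and hence after realization.

By the first part of the proof, $N_YX$ is equivalent to the disjoint union of $NX$ and the contractible spaces $J_qY$ for $q\in Q\setminus P$. For a bounded poset, $\mathcal N$ has a terminal object and every $J_p$ is contractible. So, up to equivalence, $N_Y\operatorname{Ch}P\to N_Y\operatorname{Ch}Q$ attaches one segment from $N\operatorname{Ch}P$ to each of these $J_qY$. It follows that $NX\to NY$ is an equivalence. ∎

**Proposition 3.2.** *A map invertible in $\mathsf{Flow}[W^{-1}]$ satisfies condition (iii) of Theorem A. A map invertible in $\mathsf{Flow}[W_{\rm or}^{-1}]$ also restricts to a weak equivalence of cores.*

*Proof.* The functor $N$ inverts $W$ by Proposition 3.1. The rest needs an argument, because a map of flows can send essential states to regular ones.

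Call a morphism of $\operatorname{Ho}(\mathsf{Top})^2$ *null* if it factors through $(\mathrm{pt},\mathrm{pt})$. Any composite with a null factor is null. Define a category $\mathcal K$ as follows.

* An object is a family $(K_x)_{x\in E}$ of non-terminal objects of $\operatorname{Ho}(\mathsf{Top})^2$.
* A morphism is a partial function $f$ on index sets, with a non-null morphism $K_x\to K'_{fx}$ for each $x$ in its domain.
* To compose, discard the indices at which the composite is null.

Sending $X$ to the family $(B^+_xX,B^-_xX)$ indexed by its essential states defines a functor $\mathsf{Flow}\to\mathcal K$. It inverts tame maps, so it inverts $W$. An isomorphism in $\mathcal K$ is an everywhere defined bijection whose components are isomorphisms. This proves the first claim.

For the second, add to each object a family of homotopy types $M_{xy}$, and to each morphism maps $M_{xy}\to M'_{fx,fy}$ for $x,y$ in its domain. Put $M_{xy}=X(x,y)$. By (F4), the resulting functor inverts $W_{\rm or}$. ∎

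## 4. Proof of Theorem C

A *fork* of $X$ based at $x$ is an ordered pair of distinct components of $B^-_xX$. A map of flows induces a partial map on forks, defined when the two components remain distinct. We obtain a functor to the category of sets with an equivalence relation ("based at the same state") and partial maps preserving that relation. It inverts tame maps, so it is defined on $\mathsf{Flow}[V^{-1}]$.

Let $A_n$ be the poset with a least element $x$ below $n$ incomparable elements $a_1,\dots,a_n$. Let $i:A_2\to A_3$ be the inclusion. Let $Z$ be the poset generated by
$$s<z<z'<t,\qquad z<p,\qquad z'<p'.$$
Define $g,g':A_3\to Z$ by
$$g:(x,a_1,a_2,a_3)\mapsto(z,t,t,p),\qquad g':(x,a_1,a_2,a_3)\mapsto(z',t,t,p').$$
The maps $\{0<m<1\}\to Z$ with images $(s,z,t)$ and $(s,z',t)$ agree on $\{0<1\}$, so they are equal in the localization. Precomposing them with $(x,a_1,a_2)\mapsto(m,1,1)$ gives $gi=g'i$ there.

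Suppose that $j,j':A_3\to U$ is a weak pushout of $A_3\leftarrow A_2\to A_3$. Then there are morphisms $r:U\to A_3$ and $k:U\to Z$ with
$$rj=rj'=\mathrm{id},\qquad kj=g,\qquad kj'=g'.$$
Because of $r$, both $j$ and $j'$ are defined on all forks. Put $\varphi=(a_1,a_2)$ and $\psi=(a_1,a_3)$. Since $\varphi$ comes from $A_2$, we have $j\varphi=j'\varphi$. Hence $j\psi$ and $j'\psi$ are based at the same state.

But $k$ sends them to the forks $g\psi$ and $g'\psi$, which are both defined and are based at $z\ne z'$. This is a contradiction.

Finally, the localization of a cofibration category or a model category is a finitely cocomplete $\infty$-category [11, §7.5]. Pushouts in an $\infty$-category are weak pushouts in its homotopy category. ∎

## 5. Adding one state

Flows in this section are simplicial. Let $F$ be a presheaf and $G$ a copresheaf on $X$. A *pairing* is a family of maps $F(x)\times G(x')\to X(x,x')$ compatible with both actions.

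A pairing defines a flow $X[F,G]$ with one new state $y$. Its new path spaces are $F(x)$ from $x$ to $y$, $G(x)$ from $y$ to $x$, and $G\otimes_XF$ from $y$ to $y$. Composition through $y$ uses the pairing.

Conversely, let $y$ be a state of $Z$, and let $X=Z\setminus y$ be the full subflow on the other states. We say that $y$ *has type* $(F,G)$ if:

* the restrictions of $Z(-,y)$ and $Z(y,-)$ to $X$ are weakly equivalent to $F$ and $G$;
* the composition map $Z(y,-)\otimes^{\mathbf L}_XZ(-,y)\to Z(y,y)$ is an equivalence.

The second condition is automatic when $Z(y,y)=\varnothing$.

**Lemma 5.1.** *Let $F$ and $G$ be cofibrant.*

1. *For any pairing and any $\phi:X\to X'$, the flow $X'[\phi_!F,\phi_!G]$ is both the pushout and the homotopy pushout of $X'\leftarrow X\to X[F,G]$.*
2. *Suppose $y\in Z$ has type $(F,G)$, and let $\phi:X\to X'$ be a fibrant replacement. Then $X\to Z$ is weakly equivalent to $X'\to X'[\phi_!F,\phi_!G]$ for some pairing.*

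*Proof.* (1) To extend $\chi:X\to U$ over $X[F,G]$ is to give a state $u$ and maps $F\to U(\chi-,u)$ and $G\to U(u,\chi-)$ compatible with the pairing. The pushout statement follows by adjunction.

If $\phi$ is a weak equivalence, so is $X[F,G]\to X'[\phi_!F,\phi_!G]$, by cofibrancy of $F$ and $G$. In general, factor $\phi$ as a cofibration followed by a weak equivalence and use left properness.

(2) Cofibrant replacements $F',G'$ of $Z(-,y),Z(y,-)$ give a weak equivalence $X[F',G']\to Z$. By (1) we may now assume that $X$ is fibrant. A pairing is then a map from $F'$ to the fibrant presheaf $x\mapsto\operatorname{Hom}(G',X(x,-))$, so it extends along trivial cofibrations. Join $F'$ to $F$ by a cospan of trivial cofibrations, extend the pairing, and restrict it to $F$. Then do the same for $G$. ∎

All the classes of types used below are stable under derived left Kan extension. So the lemma lets us assume $Z=X[F,G]$, with cofibrant models $F,G$ of our choice.

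Call a presheaf *conical* if it is weakly equivalent to $\phi_!E$, where:

* $\phi:U\to X$ is a map of flows;
* $U$ has a weak equivalence to a finite poset with a least element;
* $E$ is a cofibrant presheaf on $U$ with contractible values.

Conical copresheaves are defined dually, using posets with a greatest element. Representables are conical.

**Lemma 5.2.** *If $y\in Z$ has type $(F,G)$ with $F$ and $G$ conical, then $Z\setminus y\to Z$ is $T_{\rm or}$-elementary.*

*Proof.* We may assume $Z=X[\phi_!E,\phi'_!E']$, where $E,E'$ live on flows $U,U'$ weakly equivalent to posets $A,A'$. Form $U''$ from $U\amalg U'$ by adding the path spaces $U''(a,a')=E(a)\times E'(a')$. The pairing extends $(\phi,\phi')$ to a map $U''\to X$.

Extend $E$ and $E'$ to $U''$ by empty values; these are their left Kan extensions. Then $U''\to U''[E,E']$ is weakly equivalent to $A\star A'\to A\star y\star A'$, which is in $T_{\rm or}$. Apply Lemma 5.1(1). ∎

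Let $\mathcal C_0$ be the class of presheaves weakly equivalent to representables. Let $\mathcal C_{m+1}$ consist of the homotopy pushouts of spans in $\mathcal C_m$, and put $\mathcal C=\bigcup_m\mathcal C_m$. We use the same notation for copresheaves.

**Lemma 5.3.** *If $F$ is built from finitely many cells $\partial\Delta^n\times h_x\to\Delta^n\times h_x$ and $\operatorname{colim}F$ is contractible, then $F\in\mathcal C$.*

*Proof.* Let $C$ be a quasi-category modelling $X_+$. Presheaves correspond to right fibrations over $C$. For $K\to C$, the colimit of the associated diagram of representables corresponds to a factorization $K\to K^\sharp\to C$ into a right anodyne map and a right fibration [9, §§2.2.1 and 5.1.1].

We first show, by induction on the cells, that $F$ arises in this way from a finite $K$. Construct $K^\sharp$ by the small object argument. The next attaching map is represented by a map from $\partial\Delta^n$ to the fibre of $K^\sharp$ over $x$. It lands in a finite right anodyne extension $K'$ of $K$. Replace $K$ by $K'\cup_{\partial\Delta^n}\Delta^n$.

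The final $K$ is contractible, since $K\simeq\operatorname{hocolim}F\simeq\operatorname{colim}F$. Every finite simplicial set receives a cofinal map from a finite poset [9, §4.2.3]. Subdividing once more, we may index the colimit by the face poset of a finite contractible simplicial complex.

Call a finite simplicial complex *good* if $\mathcal C$ is closed under colimits indexed by its face poset. A simplex is good. A union of two good subcomplexes with good intersection is good. Every cone $v*\Sigma$ is good, by induction on the number of simplices of $\Sigma$: for a maximal simplex $\sigma$, it is the union of $v*(\Sigma\setminus\{\sigma\})$ and $v*\sigma$ along $v*\partial\sigma$.

Consider an elementary expansion $\Sigma'=\Sigma\cup\tau$. Here $\tau=v*\sigma$ meets $\Sigma$ in the cone $\Lambda=v*\partial\sigma$. If $\Sigma$ is good, then so is $\Sigma'$.

Conversely, suppose $\Sigma'$ is good, and take a diagram on $\Sigma$ with values in $\mathcal C$. Its colimit over $\Lambda$ lies in $\mathcal C$. Use the colimit cocone to extend the diagram to $\Sigma'$, with this value at both $\sigma$ and $\tau$. The total colimit is unchanged. So $\Sigma$ is good.

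By Whitehead's theorem [10], a finite contractible complex is joined to a point by elementary expansions and collapses. It is therefore good. ∎

**Proposition 5.4.** *If $y\in Z$ has type $(F,G)$ with $F,G\in\mathcal C$, then $Z\setminus y\to Z$ lies in $W_{\rm or}$.*

*Proof.* Let $\mathcal G$ be either the class of conical copresheaves or the class $\mathcal C$. We prove the following for all flows simultaneously.

> If the conclusion holds for all types (conical, $\mathcal G$), then it holds for all types $(\mathcal C,\mathcal G)$.

This suffices. With Lemma 5.2 it gives the types ($\mathcal C$, conical). The dual argument gives (conical, $\mathcal C$). A second application then gives $(\mathcal C,\mathcal C)$.

We induct on $m$, where $F\in\mathcal C_m$. The case $m=0$ is covered by the hypothesis. For $m>0$, we may assume that $Z=X[F_3,G]$, where $G$ is cofibrant and $F_3=F_1\amalg_{F_0}F_2$ is a pushout along cofibrations of cofibrant objects of $\mathcal C_{m-1}$.

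Let $D$ be the poset $\{0<1,2<3\}$, with $1$ and $2$ incomparable. Adjoin its elements to $X$ as new states, with
$$X_D(x,j)=F_j(x),\qquad X_D(i,x)=G(x),\qquad X_D(i,j)=D(i,j)\amalg(G\otimes_XF_j).$$
Here $D(i,j)$ is a point if $i<j$ and is empty otherwise. That point acts by the map $F_i\to F_j$ and by the identity of $G$. The other compositions are as in $X[F_3,G]$.

For $S\subset D$, let $X_S$ be the full subflow on $S$ and the states of $X$. Thus $X_3=Z$. Write $\iota$ for left Kan extension from $X$. We claim that the added states have the following types, where all pushouts are homotopy pushouts.

| Inclusion | Presheaf | Copresheaf |
|---|---|---|
| $X\subset X_1$ | $F_1$ | $G$ |
| $X_1\subset X_{12}$ | $\iota F_2$ | $\iota G$ |
| $X_{12}\subset X_{012}$ | $\iota F_0$ | $h^1\amalg_{\iota G}h^2$ |
| $X_{012}\subset X_D$ | $h_1\amalg_{h_0}h_2$ | $\iota G$ |
| $X_3\subset X_{13}$ | $\iota F_1$ | $h^3$ |
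| $X_{13}\subset X_{123}$ | $\iota F_2$ | $h^3$ |
| $X_{123}\subset X_D$ | $\iota F_0$ | $h^1\amalg_{h^3}h^2$ |

Each entry is checked by evaluating at each state. One uses
$$(\iota F_k)(j)=G\otimes_XF_k,\qquad (\iota G)(j)=G\otimes_XF_j,$$
and, in the fourth row, the fact that $G\otimes_X-$ preserves homotopy pushouts.

In every row, with $k$ the added state, either the presheaf is $\iota F_k$ or the copresheaf is $\iota G$. By adjunction their derived tensor product is $G\otimes_XF_k=X_D(k,k)$. This proves the claim.

The objects $h_1\amalg_{h_0}h_2$ and $h^1\amalg_{h^3}h^2$ are conical, using the subposets $\{0<1,2\}$ and $\{1,2<3\}$. They also lie in $\mathcal C$.

The object $h^1\amalg_{\iota G}h^2$ lies in $\mathcal C$ if $G$ does. It is conical if $G=\phi'_!E'$ is conical, with $E'$ defined on $U'\simeq A'$. To see this, adjoin states $1,2$ to $U'$, with path space $E'(a')$ from each of them to $a'$. The resulting flow is weakly equivalent to $\{1,2\}\star A'$ and maps to $X_{12}$. The corresponding homotopy pushout on it has contractible values.

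Thus every copresheaf in the table lies in $\mathcal G$, and every presheaf is conical or lies in $\mathcal C_{m-1}$. So $X\to X_D$ and $Z\to X_D$ are in $W_{\rm or}$. By two-out-of-three, so is $X\to Z$. ∎

## 6. Proof of Theorem B

By simplicial approximation of the attaching maps, a finite flow is weakly equivalent to a finite cellular simplicial flow having cells from $x$ to $y$ only where the original does. Let $X$ be such a model of an anchored flow, and let $y$ be a regular state. By hypothesis there is no generator from $y$ to $y$.

In each degree, $X\setminus y$ is free on the generators not touching $y$ together with the two-letter words passing through $y$. These generators are closed under degeneracies, and only finitely many are nondegenerate. So $X\setminus y$ is again finite and cellular.

Let $F$ and $G$ be the restrictions of $X(-,y)$ and $X(y,-)$ to $X\setminus y$. In each degree, $F$ is free on the generators ending at $y$, and $G$ is free on those starting at $y$. Both are therefore built from finitely many cells. Their colimits are $\mathbb P^+_yX$ and $\mathbb P^-_yX$, which are contractible.

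Splitting off the first and last letters of a loop at $y$ gives $X(y,y)=G\otimes_{X\setminus y}F$. So $y$ has type $(F,G)$. By Lemma 5.3, its dual, and Proposition 5.4, the inclusion $X\setminus y\to X$ lies in $W_{\rm or}$.

By Proposition 3.2, the flows $X\setminus y$ and $X$ have the same essential states. A cycle of regular states in the new cell graph would give one in the old graph. We can therefore repeat the argument until no regular state remains. This proves that $\operatorname{core}X\to X$ is in $W_{\rm or}$.

The "if" parts of (1) and (2) follow by two-out-of-three. The "only if" parts follow from Proposition 3.2. ∎

## 7. The structure of homotopy continuous flows

Following [3], call a flow *(homotopy) continuous* if it has the extension property for the chosen cofibrant replacements of all maps in $T$. By the small object argument, every flow maps to a continuous flow by a $T$-cell complex. If $R$ is continuous and $X\to Y$ is $T$-elementary, then every morphism $X\to R$ in $\operatorname{Ho}(\mathsf{Flow})$ factors through $Y$.

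Call $R$ *cartesian* if, for all paths $\alpha:w\to x$ and $\beta:y\to z$, the following square is homotopy cartesian:
$$\begin{array}{ccc}R(x,y)&\to&R(x,z)\\ \downarrow&&\downarrow\\ R(w,y)&\to&R(w,z).\end{array}\tag{2}$$

**Proposition 7.1.** *Every continuous flow $R$ is cartesian.*

*Proof.* Let $\Theta(K)$ be the flow obtained from the poset $\{0<a<b<1\}$ by replacing the path space from $a$ to $b$ with $K$.

*Step 1. If $K\simeq S^n$ with $n\ge-1$, every morphism $\Theta(K)\to R$ in $\operatorname{Ho}(\mathsf{Flow})$ factors through $\Theta(\mathrm{pt})$.*

For a finite poset $M$, put $Q_M=0\star a\star M\star b\star1$. Let $Z_M\subset\operatorname{Ch}(Q_M)$ be the subcomplex generated by the cells whose largest chain does not contain both $a$ and $b$. Its simplices are the $\gamma_0\subseteq\dots\subseteq\gamma_k$ such that $\gamma_0$ meets $M$ whenever $\gamma_k$ contains both $a$ and $b$.

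The path space $Z_M(x,y)$ differs from that of $\operatorname{Ch}(Q_M)$ only if $x\le a$ and $b\le y$. In that case
$$Z_M(x,y)=(I'\times \operatorname{Cone})\cup(I\times\operatorname{sd}M).$$
Here $\operatorname{sd}M$ is the nerve of the poset of nonempty chains of $M$, and $\operatorname{Cone}$ is the nerve of the poset of all chains. The cube $I$ records the presence of those of $a,b$ that are not endpoints. The subcomplex $I'\subset I$ is the part where $a$ and $b$ are not both present.

For $(x,y)=(a,b)$, the complex $I'$ is empty. In the other three cases it is contractible. So $Z_M(a,b)=\operatorname{sd}M$, and every other $Z_M(x,y)$ with $x<y$ is contractible.

Choose $M$ with $\operatorname{sd}M\simeq K$. The full subflow $Z'\subset Z_M$ on $\{0,a,b,1\}$ is weakly equivalent to $\Theta(K)$. Add the elements $c\in M$ to $Z'$ one at a time, larger elements first. When $c$ is added, its presheaf is contractible on the lower set $\{0<a\}$ and empty elsewhere. Its copresheaf is contractible on the upper set $M_{>c}\star b\star1$ and empty elsewhere. Both are conical. By Lemma 5.2, $Z'\to Z_M$ is a composite of $T$-elementary maps.

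Now adjoin a greatest element $d$ to $M$. The inclusion $Z_M\to Z_{M\star d}$ is a composite of pushouts of the chain replacements of
$$0\star a\star M\star1\ \to\ 0\star a\star M\star d\star1$$
and
$$0\star M\star\{d,b\}\star1\ \to\ 0\star M\star d\star b\star1,$$
where $d$ and $b$ are incomparable in $\{d,b\}$. The first adds the cells involving $d$ but not $b$. The second adds those involving both. Both maps are in $T$.

Since $\operatorname{sd}(M\star d)$ is contractible, $Z_{M\star d}\to Q_{M\star d}$ is a weak equivalence. So any morphism $Z'\to R$ factors through $Z'\to Q_{M\star d}$. That map factors through $\Theta(\mathrm{pt})$, which proves Step 1.

*Step 2.* A commutative square $\mathbf K$ of spaces defines a flow $\operatorname{Sq}(\mathbf K)$ with states $0,a,b,1$. It has a single path $0\to a$ and a single path $b\to1$, and the corners of $\mathbf K$ are its path spaces for $(a,b),(a,1),(0,b),(0,1)$.

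Maps $\operatorname{Sq}(\mathbf K)\to R$ sending the two single paths to $\alpha$ and $\beta$ are exactly the maps from $\mathbf K$ to the square (2). By this adjunction, $\operatorname{Sq}$ takes projective cofibrations between cofibrant squares to cofibrations between cofibrant flows.

Choose such a cofibration $\mathbf K\to\mathbf K'$ modelling
$$(K,\mathrm{pt},\mathrm{pt},\mathrm{pt})\to(\mathrm{pt},\mathrm{pt},\mathrm{pt},\mathrm{pt}).$$
By Step 1 and the homotopy extension property, every map from $\mathbf K$ to (2) extends over $\mathbf K'$.

Let $H$ be the homotopy pullback of the other three corners of (2). Up to homotopy, a map from $\mathbf K$ to (2) is a point $h\in H$ together with a map from $K$ to the homotopy fibre of $R(x,y)\to H$ at $h$. The extension says that this map factors through a point up to homotopy. This holds for every sphere, including the empty one, so all these fibres are contractible. ∎

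**Proposition 7.2.** *If $R$ is cartesian, then the canonical map*
$$R(x,y)\longrightarrow B^-_xR\times^h_{NR}B^+_yR \tag{3}$$
*is an equivalence for all $x,y$. Moreover, if $\alpha:w\to x$ is a path between regular states, then precomposition with $\alpha$ is an equivalence $R(x,y)\to R(w,y)$.*

*Proof.* For any $\alpha:w\to x$, the map $R(x,-)\to R(w,-)$ has homotopy cartesian naturality squares. By (F5) and (1), the square
$$\begin{array}{ccc}R(x,y)&\to&B^-_xR\\ \downarrow&&\downarrow\\ R(w,y)&\to&B^-_wR\end{array}$$
is homotopy cartesian. This gives the second claim.

These squares are also the naturality squares of the map of presheaves $R(-,y)\to B^-_{(-)}R$. Applying (F5) and (1) again gives (3). ∎

A regular state $r$ determines a component of $NR$, the one containing the image of $\lambda_r$. We say that $r$ *lies in* that component.

**Lemma 7.3.** *Let $R$ be cartesian. Let $R_0$ be a full subflow containing all essential states and at least one regular state in each component of $NR$. Then $R_0\to R$ is tame.*

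*Proof.* We show that, for every state $z$ of $R$, the restriction of $h^z$ to $R_0$ has contractible homotopy colimit. This is clear for $z\in R_0$.

Otherwise $z$ is regular. Choose a regular $r\in R_0$ in the same component. By (3), there are a path $z\to r$ and a loop $e$ at $r$. By Proposition 7.2, $R(z,-)\simeq R(r,-)$, and the composite
$$R(r,-)\subset h^r\xrightarrow{\ e\cdot\ }R(r,-)$$
is an equivalence. So the homotopy colimit of $R(z,-)$ over $R_0$ is a homotopy retract of that of $h^r$, which is contractible.

Every copresheaf is a homotopy colimit of representables. Hence restriction to $R_0$ preserves the homotopy colimit of every copresheaf, and dually of every presheaf. The result follows from (1). ∎

## 8. Proof of Theorem A

### Detecting equivalences

**Proposition 8.1.** *Every tame map $f:X\to Y$ lies in $W$.*

*Proof.* We may assume that $X$ and $Y$ are cofibrant. We use the following consequence of the definition: if $i$ and $gi$ are tame and $g$ is injective on states, then $g$ is tame.

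Starting from $f_0=f$, we construct compatible tame maps $f_n:X_n\to Y_n$, with all $X_n\to X_{n+1}$ and $Y_n\to Y_{n+1}$ being $T$-cell complexes. Given $f_n$, choose $T$-cell complexes
$$X_n\to X'_n,\qquad Y_n\amalg_{X_n}X'_n\to Y_{n+1}$$
with continuous targets. The induced map $g_n:X'_n\to Y_{n+1}$ is tame. By (3), it is an equivalence on all path spaces.

Let $y$ be a state outside the image of $g_n$. It is regular. Choose a path $u\to v$ of $X'_n$ that maps to the component of $NY_{n+1}$ in which $y$ lies. By (3), there are paths $g_nu\to y\to g_nv$. Their composite is homotopic to $g_n\gamma$ for some $\gamma\in X'_n(u,v)$.

Attach the $T$-cell $\{0<1\}\to\{0<m<1\}$ along $\gamma$. By homotopy extension, $g_n$ extends over this cell with $m\mapsto y$. Doing this for every such $y$ gives a tame map $f_{n+1}:X_{n+1}\to Y_{n+1}$ that is bijective on states.

The colimit of the $f_n$ is bijective on states. It is also the colimit of the $g_n$, so it is a weak equivalence by (F3). Two-out-of-three gives $f\in W$. ∎

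This proof uses only $T$-cell complexes with cofibrant domain. So the localization of [3], which inverts cell complexes only on cofibrant flows, agrees with $\mathsf{Flow}[W^{-1}]$.

*Proof of Theorem A(1).* The implication (i)⇒(ii) is trivial, and (ii)⇒(iii) is Proposition 3.2.

Assume (iii). Subdivide one path in each component of $NX$, and let $S$ be the set of new states. Continue to a $T$-cell complex $X\to R$ with $R$ continuous. Choose a $T$-cell complex $Y\amalg_XR\to R'$ with $R'$ continuous, and let $f':R\to R'$ be the induced map.

By Proposition 3.1, $f'$ satisfies (iii). It sends $S$ injectively to regular states, one in each component of $NR'$. Let $R_0\subset R$ be the full subflow on $S$ and the essential states. Let $R'_0\subset R'$ be the full subflow on their images.

By (3), $R_0\to R'_0$ is a weak equivalence. By Lemma 7.3 and Proposition 8.1, both inclusions are in $W$. Hence $f'\in W$, and so $f\in W$. ∎

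### The flow of a link diagram

For a link diagram $L$, define a flow $\Pi L$ whose states are the indices of $L$. A path from $x$ to $y$ is a triple $(b,\omega,b')$, where $b\in B^-_x$, $b'\in B^+_y$, and $\omega$ is a Moore path in $N$ from $\lambda_x(b)$ to $\lambda_y(b')$. Composition is
$$(b,\omega,b')(c,\omega',c')=\big(b,\ \omega\cdot\lambda_y[b',c]\cdot\omega',\ c'\big),$$
where $[b',c]$ is the segment of the join, traversed in time $1$. This is strictly associative, and $\Pi L(x,y)$ is a model of $B^-_x\times^h_NB^+_y$.

Equivalent link diagrams give weakly equivalent flows. This is clear for equivalences that commute strictly with the $\lambda_x$. A homotopy of the $\lambda_x$ defines a diagram with $N$ replaced by $N^{[0,1]}$, which maps strictly to both ends of the homotopy.

Let $L^+$ be obtained from $L$ by adding one index $r$ for each component of $N$, with $B^\pm_r$ a point and $\lambda_r$ landing in that component. Its equivalence class depends only on that of $L$. The next two propositions prove Theorem A(2).

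**Proposition 8.2 (injectivity).** *Every flow $X$ is dihomotopy equivalent to $\Pi(L(X)^+)$.*

*Proof.* Choose $X\to R\supset R_0$ as in the proof of A(1). Let $L'$ be the link diagram formed by $NR$ and the links in $R$ of the states of $R_0$. It is equivalent to $L(X)^+$. So it suffices to join $R_0$ to $\Pi L'$ by weak equivalences. We regard $R$ as a simplicial flow.

For states $x,y$ of $R_0$, form in each degree the disjoint unions, over $\gamma\in R(x,y)$, of the slice categories
$$\mathcal B^-_x/\gamma\ \subset\ \mathcal N/\gamma\ \supset\ \mathcal B^+_y/\gamma .$$
Realization gives spaces $B^-_{xy}\subset N_{xy}\supset B^+_{xy}$ over $|R(x,y)|$. The terminal objects give a common section, and compatible fibrewise deformation retractions onto it.

Let $\widetilde R(x,y)$ be the space of Moore paths from $B^-_{xy}$ to $B^+_{xy}$ that stay in a single fibre of $N_{xy}$. The retractions show that $\widetilde R(x,y)\to|R(x,y)|$ is an equivalence.

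We define a composition. Given Moore paths over $\gamma$ and $\delta$, transport both to the fibre over $\gamma\delta$ along $\gamma\to\gamma\delta\leftarrow\delta$, and connect them by the join segment. That segment lifts canonically to this fibre: for objects $\gamma'$ of $\mathcal B^+_y/\gamma$ and $\delta'$ of $\mathcal B^-_y/\delta$, the cospan $\gamma'\to\gamma'\delta'\leftarrow\delta'$ lies over $\gamma\delta$. These lifts commute with further transport, so the composition is associative.

We obtain maps of flows
$$|R_0|\longleftarrow\widetilde R\longrightarrow\Pi L',$$
the second induced by the forgetful functors from the slices. The first is a weak equivalence. On the constant paths in the common section, the second is the map (3). So it is a weak equivalence too. ∎

**Proposition 8.3 (surjectivity).** *If $L$ is reduced and $X=\Pi(L^+)$, then $L(X)$ is equivalent to $L$.*

*Proof.* Write $N,B^\pm_x,\lambda_x$ for the data of $L^+$, and $\lambda^X_x$ for the links of $X$.

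*The comparison maps.* The projection $(b,\omega,b')\mapsto b$ is unchanged when a path is extended to the right. It therefore defines $\theta^-_x:B^-_xX\to B^-_x$. Define $\theta^+_x$ dually.

A point of $NX$ gives a chain of paths $\gamma_0\to\dots\to\gamma_k$ with barycentric coordinates $t_i$. Each $\gamma_i$ occupies a subinterval of the domain of the Moore path of $\gamma_k$; let $m_i$ be its midpoint. Evaluating that Moore path at $\sum t_im_i$ is compatible with faces and degeneracies. This defines $\theta:NX\to N$.

Consider a point of $B^+_xX*B^-_xX$ given by chains ending in $\gamma$ and $\delta$. Both $\theta\lambda^X_x$ and $\lambda_x(\theta^+_x*\theta^-_x)$ evaluate the Moore path of $\gamma\delta$ at some time. At either end of the join, both times lie in the part belonging to $\gamma$, respectively $\delta$, and depend only on that chain. Linear interpolation of the two times is therefore a homotopy between the two maps.

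*The maps $\theta^\pm_x$ are equivalences.* The projection $X(x,y)\to B^-_x$ is a fibration. Let $M_b(y)$ be its fibre over $b$; this is a copresheaf in $y$. Precomposition with any path of $X$ acts on each such fibre by prepending a fixed Moore path, so it is an equivalence on fibres. In particular, $X$ is cartesian.

Let $r$ be the added index in the component of $\lambda_x(b)$. Prepending a path of $N$ gives $M_b\simeq X(r,-)$. Precomposition with a loop at $r$ is a self-equivalence of $X(r,-)$. As in Lemma 7.3, it follows that $\operatorname{hocolim}M_b$ is contractible. By (F5), this space is the homotopy fibre of $\theta^-_x$ over $b$. So $\theta^-_x$ is an equivalence, and dually so is $\theta^+_x$.

*The map $\theta$ is an equivalence.* The linear homotopies above identify the composite
$$X(x,y)\to B^-_xX\times^h_{NX}B^+_yX\to B^-_x\times^h_NB^+_y$$
with a reparametrization of $\omega$, which is an equivalence. The first map is an equivalence by Proposition 7.2. Hence so is the second. Taking $x$ and $y$ to be added indices shows that $\theta$ induces equivalences on the spaces of paths between the corresponding points.

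Every component of $N$ contains an added index. The same holds for $NX$. Indeed, a path $(b,\omega,b')$ starting at $x$ lies in the same component of $B^-_xX$ as a path from $x$ to $r$ with the same $b$. Therefore $\theta$ is an equivalence.

The essential states of $X$ are thus exactly the indices of $L$, and $(\theta,\theta^\pm_x)$ is an equivalence $L(X)\to L$. ∎

By Proposition 3.1, the equivalence class of $L(X)$ is a dihomotopy invariant. By Propositions 8.2 and 8.3, it is a complete invariant and takes every value. This proves Theorem A. ∎
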